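\documentclass[10pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,color,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.9,0.9,0.86}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\res}{res}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\T}{\mathbf T}
\newcommand{\e}{\mathrm e}
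\newcommand{\ii}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}

\begin{document}

\begin{center}
{\Large\bf Kontsevich--Penner integrals as Fredholm determinants\\[3pt] and their infinite-size limit for arbitrary times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bertola and Ruzza proved that the Kontsevich--Penner matrix integral of finite size is an isomonodromic tau function, and they took the infinite-size limit formally. We prove that this limit exists analytically, for all finitely supported times at which the jumps of the limiting Riemann--Hilbert problem decay. We allow a monomial potential of any degree $r+1\ge3$ and any complex Penner parameter $N$.

The integrals of all sizes and the limiting tau function are shown to be values of a single Fredholm determinant. For $N=0,1,2,\dots$ we prove convergence along the external fields proposed by Bertola and Ruzza, namely the zeros of Taylor polynomials. For $N=-1$ the integrals along these fields can diverge. We construct other external fields along which the integrals converge for all complex $N$ at once.
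\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{The Kontsevich--Penner integral and the problem of its limit}

For $Y=\diag(y_1,\dots,y_n)$ with $\Re y_j>0$, the Kontsevich--Penner integral over hermitian matrices is
\begin{equation}\label{KP}
\cZ_n(Y;N)=\frac{\det(\ii Y)^N}{\int\d M\,\e^{-\Tr YM^2}}\int\d M\,\frac{\e^{\Tr(\frac{\ii}{3}M^3-YM^2)}}{\det(M+\ii Y)^N}.
\end{equation}
Its expansion at large $Y$ is a formal series $\cZ(\T;N)$, independent of $n$, in the Miwa variables
\[
T_k(Y)=\tfrac1k\Tr Y^{-k}.
\]
For $N=0$ this series generates the intersection numbers on the moduli spaces of curves \cite{Ko}. For its relation with open intersection numbers see \cite{ABT,Wa}.

Bertola and Ruzza \cite{BR} extended \eqref{KP} to $y_j$ in the whole plane and identified it, for integer $N\ge0$, with the tau function of a $3\times3$ isomonodromic system. They also introduced a limiting tau function $\tau(\T;N)$, from which they computed all the correlators. The passage from $\cZ_n$ to $\tau$ is formal in their work. In \cite[Sec.~3.1]{BR} they suggest taking as $y_j$ the zeros of Taylor polynomials of an exponential, and they leave the convergence open. The analogous step for the Br\'ezin--Gross--Witten model is also stated without proof \cite{BR2}.

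The only convergence theorem that we know is that of Bertola and Cafasso \cite{BC}. It treats $N=0$ with two nonzero times, $T_1$ and one other odd time, and it uses the Pad\'e approximants of $\e^{-x}$.

Here we settle the question for arbitrary times and arbitrary $N\in\C$. We do so for the potentials of all degrees $r+1\ge3$; the integral \eqref{KP} is the case $r=2$. An $r$-spin version of the finite-size identification was listed as work in progress in \cite{Ru}; we have not seen a published account.

\subsection{The bare system and the extended partition function}

Fix $r\ge2$ and $N\in\C$, and let $\be_0,\dots,\be_r$ be the standard basis of $\C^{r+1}$. The bare equation $(\partial_\la^{r+1}-\la\partial_\la-N)\psi=0$ is equivalent to
\begin{equation}\label{bare}
\Psi'=A\Psi,\qquad A=\sum_{i=0}^{r-1}\be_i\be_{i+1}^\top+\be_r(N\be_0+\la\be_1)^\top .
\end{equation}
Let $z_1,\dots,z_r$ be the $r$-th roots of $\la$, and put $z_0=0$. We write
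\[
t=|\la|^{1/r},\qquad \vt(z)=\tfrac{r}{r+1}z^{r+1},\qquad \vt_a=\vt(z_a),\qquad \vt=\diag(\vt_0,\dots,\vt_r).
\]
The system has a formal fundamental solution $\widehat\Psi$ whose first row is
\begin{equation}\label{formal}
\widehat\Psi_{00}=\la^{-N}(1+\cdots),\qquad \widehat\Psi_{0a}=z_a^{N-\frac{r+1}2}\e^{\vt_a}(1+\cdots)\quad(a\ge1).
\end{equation}
The dots are series in $\la^{-r-1}$ and in $z_a^{-r-1}$ respectively. Branches are fixed by an auxiliary cut. Crossing the cut only permutes the indices $1,\dots,r$ and rescales the columns. This does not affect the functions $\Phi_k$, $\chi$, $\tau$ defined below, so we do not mention the cut again.

In Section~\ref{secstokes} we factor the Stokes matrices of \eqref{bare} and place each factor on its own ray. We call the outcome a \emph{Stokes configuration}. It consists of the following data.
\begin{itemize}
\item A finite union $\Sigma$ of distinct rays $\ell_\nu$ issuing from $0$. They are oriented outwards, with the $+$ side on the left. Each ray carries an index $a=a_\nu$ and a set of indices $B_\nu\not\ni a$. The pairs $(a,b)$, $b\in B_\nu$, are its \emph{labels}. Rays and labels do not depend on $N$, and on $\ell_\nu\setminus\{0\}$
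\begin{equation}\label{config}
\Re(\vt_a-\vt_b)<0\quad(b\in B_\nu),\qquad \Re\vt_a<0\quad\text{if }a\neq0 .
\end{equation}
\item In each sector of $\C\setminus\Sigma$, a fundamental solution $\Psi$ of \eqref{bare} that is asymptotic to $\widehat\Psi$ in a slightly larger sector, with
\begin{equation}\label{jumpS}
\Psi_+=\Psi_-S_\nu\ \text{ on }\ell_\nu,\qquad S_\nu=\one+\sum_{b\in B_\nu}s_{\nu b}\,\be_a\be_b^\top,\qquad s_{\nu b}\in\C .
\end{equation}
\end{itemize}
We denote the columns of $\Psi$ by $\psi_a$ and the rows of $\Psi^{-1}$ by $\phi_a$.

\begin{definition}
Let $\Pi$ be the union of the closed rays $z_{a_\nu}(\ell_\nu)$, $a_\nu\ne0$, in the $z$-plane. For $z=z_a(\la)$, $a\neq0$, and $k\ge0$ put
\begin{equation}\label{Phi}
\Phi_k(z)=r\,z^{N+\frac{r-1}2}\e^{\vt(z)}(-\partial_\la)^k(\phi_a\be_r).
\end{equation}
These functions are holomorphic on $\C\setminus\Pi$, and $\Phi_k=z^k(1+O(z^{-r-1}))$ at infinity. The \emph{extended partition function} is
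\begin{equation}\label{Zn}
\cZ_n(Y;N)=\frac{\det[\Phi_{k-1}(y_j)]_{j,k=1}^n}{\prod_{j<k}(y_k-y_j)},\qquad y_j\in\C\setminus\Pi .
\end{equation}
We drop the subscript $n$ when the size of $Y$ is not specified.
\end{definition}

For $z>0$ the row $\phi_a$ is the most recessive solution of the adjoint system, so it is determined by its expansion. Hence, in the component of $\C\setminus\Pi$ that contains $\mathbb R_+$,
\[
\Phi_k(y)=\sqrt{2\pi r}\;y^{N+\frac{r-1}2}\e^{\vt(y)}\int s^{k-N}\exp\Big(\frac{s^{r+1}}{r+1}-sy^r\Big)\frac{\d s}{2\pi\ii}.
\]
The contour runs from $\infty\e^{-\ii\pi/(r+1)}$ to $\infty\e^{\ii\pi/(r+1)}$ and passes to the right of $0$. Thus \eqref{Zn} is the usual determinantal form of the generalized Kontsevich model with a Penner term \cite{KMMMZ}. For $r=2$ it is \eqref{KP}, extended to the other sectors as in \cite{BR}. For every $r$ we write $\cZ(\T;N)$ for its formal expansion in the Miwa variables.

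\subsection{Dressing, the Fredholm determinant and the isomonodromic tau function}

Given an entire function $E$ with $E(0)=1$, put $D=\diag(E(z_0),\dots,E(z_r))$. We call $E$ \emph{admissible} if, for every label $(a,b)$, we have $E(z_a)\neq0$ and
\begin{equation}\label{adm}
\Big|\frac{E(z_b)}{E(z_a)}\Big|\,\e^{\Re(\vt_a-\vt_b)}\le C\e^{-ct},\qquad c>0,
\end{equation}
in a sector around the corresponding ray. The two examples that we need are
\[
E_Y(z)=\prod_{j=1}^n\Big(1-\frac z{y_j}\Big)\qquad\text{and}\qquad \e^{-\xi(z)},\quad \xi(z)=\sum_{k=1}^dT_kz^k .
\]
The first is admissible whenever all $y_j\notin\Pi$. Near $z=0$ it equals $\exp(-\sum_k T_k(Y)z^k)$.

\begin{problem}\label{RHP}
Find a bounded matrix function $\chi$, analytic off $\Sigma$, with continuous boundary values on the open rays and with $\chi\to\one$ at infinity, such that $\Gamma=\chi\Psi\e^{-\vt}$ satisfies
\[
\Gamma_+=\Gamma_-M,\qquad M=\e^{\vt}D^{-1}S_\nu D\,\e^{-\vt}\quad\text{on }\ell_\nu .
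\]
\end{problem}

The matrix $\Gamma\e^{\vt}D^{-1}$ has the constant jumps $S_\nu$. In both examples it therefore solves an isomonodromic system with rational coefficients. For $r=2$ and $N=1,2,\dots$ these are the two Riemann--Hilbert problems of \cite{BR}, up to normalization.

On $\ell_\nu$, with $a=a_\nu$, define
\begin{equation}\label{kernel}
w_{\nu b}=\frac{E(z_b)}{E(z_a)}-1,\qquad \ff=\psi_a,\qquad \bg=\sum_{b\in B_\nu}s_{\nu b}w_{\nu b}\,\phi_b,\qquad
K(\mu,\la)=\frac{\bg(\mu)\ff(\la)}{2\pi\ii\,(\mu-\la)} .
\end{equation}
Neither $\ff$ nor $\bg$ jumps across $\ell_\nu$. Since $\bg(\la)\ff(\la)=0$, the kernel is regular on the diagonal. We set
\[
\tau[E]=\det(1-K)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\Sigma^m}\det[K(\la_i,\la_j)]_{i,j=1}^m\,\d\la_1\cdots\d\la_m .
\]

\begin{shaded}
\begin{theorem}\label{thm1}
Let $r\ge2$ and $N\in\C$.
\begin{enumerate}
\item For admissible $E$ the series $\tau[E]$ converges absolutely, and Problem~\ref{RHP} is solvable if and only if $\tau[E]\ne0$. In that case, for variations $\delta$ of the $y_j$ or of the $T_k$,
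\begin{equation}\label{malgrange}
\delta\log\tau[E]=\int_\Sigma\Tr\big(\Gamma_-^{-1}\Gamma_-'\,\delta M\,M^{-1}\big)\frac{\d\la}{2\pi\ii}.
\end{equation}
\item For all $n$ and all $y_1,\dots,y_n\notin\Pi$ we have $\cZ_n(Y;N)=\tau[E_Y]$.
\end{enumerate}
\end{theorem}
\end{shaded}

The right side of \eqref{malgrange} is the Malgrange differential \cite{Be}, which defines the isomonodromic tau function in \cite{BR}. So Theorem~\ref{thm1} contains the finite-size theorem of that paper. It also fixes the multiplicative constant, and it expresses the integrals of all sizes through one kernel in which only the weights $w_{\nu b}$ change. Part 1 adapts to our contour the theory of integrable operators \cite{IIKS} and its known link with the Malgrange differential \cite{BC12}.

\subsection{The limit}

Let $\T=(T_1,\dots,T_d,0,\dots)$ with $T_d\neq0$, and let $\Theta=\diag(\Theta_a)$ with $\Theta_a=\vt_a+\xi(z_a)$. We call $\T$ \emph{admissible} if $\e^{-\xi}$ is admissible. This means that, for each label, the leading term of $\Theta_a-\Theta_b$ has negative real part on its ray. For such $\T$ we put $\tau(\T;N)=\tau[\e^{-\xi}]$.

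If $d>r+1$ is coprime to $r$, admissibility restricts only $\arg T_d$, and $T_1,\dots,T_{d-1}$ are arbitrary complex numbers. For $r=2$ it is then the condition imposed in \cite[Sec.~3.1]{BR}. Every $\T$ of sufficiently large degree $d$ coprime to $r$ is admissible for some configuration (Remark~\ref{remadm}).

\begin{proposition}\label{proptau}
The function $\tau(\T;N)$ is holomorphic in the interior of the admissible set in $\C^d$. Where it does not vanish, it satisfies the Jimbo--Miwa--Ueno equations \cite{JMU}
\[
\partial_{T_k}\log\tau=-\res_{\la=\infty}\Tr\big(\Gamma^{-1}\Gamma'\,\partial_{T_k}\Theta\big)\,\d\la .
\]
For admissible $\T$, the function $\tau(\epsilon\T;N)$ has the asymptotic expansion $\cZ(\epsilon\T;N)$ as $\epsilon\to0^+$.
\end{proposition}

Let $E_n$ be the Taylor polynomial of order $n$ of $\e^{-\xi}$, and let $Y_n$ be the list of its zeros. Up to ordering, $Y_n$ is the only external field of size at most $n$ with $T_k(Y_n)=T_k$ for $k=1,\dots,n$. We call it the \emph{canonical} field. It is the choice proposed in \cite{BR}, with the sign of the exponent adjusted so as to reproduce $\T$.

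\begin{shaded}
\begin{theorem}\label{thm2}
Let $r\ge2$ and $N\in\Z_{\ge0}$. For each $\T$ there is a set $\mathcal E$ of directions, of Hausdorff dimension zero, with the following property. If $\T$ is admissible and no ray of $\Sigma$ has its direction in $\mathcal E$, then for some $c>0$
\[
\cZ(Y_n;N)=\tau(\T;N)+O\big(\e^{-cn^{1/d}}\big)\qquad(n\to\infty).
\]
\end{theorem}
\end{shaded}

Some directions have to be excluded, because \eqref{Zn} is undefined when a zero lies on $\Pi$. No tau function is lost in this way: a small rotation of the rays preserves both admissibility and $\tau(\T;N)$. The hypothesis on $N$ cannot simply be dropped.

\begin{proposition}\label{propdiv}
Let $r=2$ and $\xi=Tz^9$, with $T>0$ small. Take the rays close to, but different from, the directions $0,\pm\frac{2\pi}3$, and outside $\mathcal E$. Then $\T$ is admissible, but $|\cZ(Y_n;-1)|\to\infty$.
\end{proposition}

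Nevertheless the tau function is always a limit of partition functions.

\begin{shaded}
\begin{theorem}\label{thm3}
Let $r\ge2$ and let $\T$ be admissible. There are external fields $Y^{(m)}$, independent of $N$ and with entries outside $\Pi$, such that
\[
T_k(Y^{(m)})\to T_k\ \text{ for every }k\ge1,\qquad \cZ(Y^{(m)};N)\to\tau(\T;N)\ \text{ for every }N\in\C .
\]
\end{theorem}
\end{shaded}

We do not know whether the canonical fields can fail for every $N\notin\Z_{\ge0}$; we prove this only for $N=-1$.

\begin{remark}
The extension \eqref{Zn} beyond the half-plane is necessary as soon as $d\ge3$. Indeed, if all $\Re y_j>0$, then $\sum|y_j|^{-2}\le2(\Re T_1(Y))^2-2\Re T_2(Y)$. Together with $|1-x|\le\e^{-\Re x+|x|^2/2}$, this shows that convergence of the Miwa variables forces $|E_Y|\le\e^{C(1+|z|^2)}$ uniformly. Hence $d\le2$. This is the classical argument on limits of polynomials with zeros in a half-plane.
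\end{remark}

\paragraph{Organization of the paper.}
Section~\ref{sec2} constructs the Stokes configurations and proves Theorem~\ref{thm1}. Section~\ref{sec3} proves the statements on the limit. Two lemmas on polynomial approximation are proved in Appendices~\ref{appA} and~\ref{appB}. Throughout, $C$ and $c$ are positive constants and $\langle\la\rangle=1+|\la|$.

\section{The partition function as a Fredholm determinant}\label{sec2}

\subsection{Stokes phenomenon for the bare system}\label{secstokes}

Call a direction \emph{singular} if some $\vt_a-\vt_b$ is real and negative on it. All these differences have the same degree in $\la$, so the following classical result applies \cite[Ch.~7--8]{vdPS}.
\begin{itemize}
\item Between consecutive singular directions, $\widehat\Psi$ has a Borel sum. This is a fundamental solution, asymptotic to $\widehat\Psi$ in a neighbourhood of the closed sector.
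\item Borel summation respects products and derivatives, and it fixes convergent series.
\item The sums on the two sides of a singular direction differ by a right factor $S$. We have $(S-\one)_{ab}=0$ unless $\vt_a-\vt_b<0$ on that direction.
\end{itemize}

Order the indices by increasing $\Re\vt_a$, so that $S$ is upper unitriangular. Then $S$ is the product, in decreasing order of $a$, of the matrices that agree with $S$ in row $a$ and with $\one$ elsewhere. These factors have the form \eqref{jumpS} with $B_\nu=\{b:\vt_a-\vt_b<0\}$. Discard those with $B_\nu$ empty, and put the others, in order, on distinct rays near the singular direction. Condition \eqref{config} holds there. Indeed, if $a,b\ne0$, then $|\vt_a|=|\vt_b|$ and $\vt_a-\vt_b<0$ give $\Re\vt_a=-\Re\vt_b<0$.

Now rotate the rays continuously in any way that keeps them distinct and preserves \eqref{config}. In the region swept by $\ell_\nu$, the solution $\Psi$ is multiplied by $S_\nu^{\pm1}$. By \eqref{config} this does not change its expansion. The \emph{Stokes configurations} are the data obtained in this way.

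For $r=2$ there are six rays. The three with $a_\nu\ne0$ are those of \cite{BR}. By the next lemma, the other three carry no jump when $N=1,2,\dots$.

A row solution of $\phi'=-\phi A$ is determined by $u=\phi\be_r$:
\begin{equation}\label{adjoint}
\phi\be_{r-i}=(-\partial_\la)^iu\quad(0\le i<r),\qquad \phi\be_0=((-\partial_\la)^r-\la)u,\qquad (-1)^ru^{(r+1)}-\la u'+(N-1)u=0 .
\end{equation}
Solving the last equation formally and normalizing by $\phi_a\psi_a=1$ gives
\begin{equation}\label{rows}
\phi_a\be_r=\tfrac1r z_a^{-N-\frac{r-1}2}\e^{-\vt_a}\big(1+O(z_a^{-r-1})\big)\quad(a\ge1),\qquad
\phi_0\be_r\sim-\la^{N-1},\qquad \phi_0\be_0\sim\la^N .
\end{equation}
In particular $|\phi_a|=O(t^{r-1}|\phi_a\be_r|)$ and $|\phi_a||\psi_a|=O(t^{r-1})$ for $a\ge1$. Also $|\phi_0|=O(|\la^N|)$ and $|\phi_0||\psi_0|=O(1)$.

\begin{lemma}\label{lemzero}
\begin{enumerate}
\item Each ray with $a_\nu=0$ has a single label $(0,b)$. The corresponding rays $z_b(\ell_\nu)$ lie one in each of the $r+1$ components of $\{\Re z^{r+1}>0\}$.
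\item If $N\in\Z_{\ge0}$, then $\det(1-K)$ does not depend on the weights on the rays with $a_\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before rotation these rays lie near the directions where $z_b^{r+1}>0$. By \eqref{config} they stay in their components. This proves part 1.

If $N\ge1$, the formal solution $-\la^{N-1}(1+\cdots)$ of \eqref{adjoint} terminates. Hence $\phi_0$ is the same polynomial row in all sectors, and $s_{\nu b}=0$ whenever $a_\nu=0$.

If $N=0$, then $\psi_0=\be_0$ in all sectors. Hence $s_{\nu0}=0$ for all $\nu$, and $\phi_b\be_0=0$ for $b\ge1$. So $\bg\,\be_0=0$, and $K(\cdot,\la)=0$ when $\la$ lies on a ray with $a_\nu=0$. These rays drop out of the Fredholm series.
\end{proof}

\subsection{The dressed Riemann--Hilbert problem: proof of Theorem \ref{thm1}, part 1}

\subsubsection{Bounds on the kernel}

Choose $\gamma\ge0$ such that, in all sectors,
\[
|\psi_a|+|\psi_a'|\le C\langle\la\rangle^\gamma\e^{\Re\vt_a},\qquad |\phi_b|\le C\langle\la\rangle^\gamma\e^{-\Re\vt_b}.
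\]
Put $\beta(\la)=\langle\la\rangle^\gamma\e^{\Re\vt_{a_\nu}}$ on $\ell_\nu$. For $\mu\in\ell_\nu$, $b\in B_\nu$ and $\la\in\Sigma$ we claim that
\begin{equation}\label{kbound}
\Big|\frac{\phi_b(\mu)\ff(\la)}{\mu-\la}\Big|\le C\,\frac{\langle\mu\rangle^{\gamma+2}}{|\mu|}\,\e^{-\Re\vt_b(\mu)}\,\beta(\la).
\end{equation}
If $\la$ is on another ray, use $|\mu-\la|\ge c|\mu|$. If it is on the same ray and $|\mu-\la|\ge\langle\mu\rangle^{-1}$, the bound is immediate. Otherwise use $\phi_b(\mu)\ff(\mu)=0$ and the mean value inequality, noting that $\vt_a$ varies by $O(1)$ between $\mu$ and $\la$. The same proof works when $\mu$ and $\la$ range over thin sectors around the rays.

Let $\mathcal W$ be the Banach space of families $w=(w_{\nu b})$ with finite norm
\begin{equation}\label{norm}
\|w\|=\int_\Sigma\varpi\,|\d\la|,\qquad \varpi=\frac{\langle\la\rangle^{2\gamma+2}}{|\la|}\sum_{b\in B_\nu}|w_{\nu b}|\,\e^{\Re(\vt_{a_\nu}-\vt_b)}\quad\text{on }\ell_\nu .
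\end{equation}
The weights $w[E]$ of an admissible $E$ belong to $\mathcal W$, because they are $O(t)$ at the origin. By \eqref{kbound},
\[
\beta(\mu)\,|K(\mu,\la)|\,\beta(\la)^{-1}\le C\varpi(\mu).
\]
After conjugation by $\beta$ we thus have a bounded kernel on a finite measure space, and classical Fredholm theory applies.

By Hadamard's inequality, the $m$-th term of the series is given by an $m$-linear form in $w$ of norm at most $C^mm^{m/2}/m!$. Therefore
\begin{equation}\label{entire}
w\mapsto\det(1-K)\ \text{ is an entire function on }\mathcal W\text{, and in particular locally Lipschitz.}
\end{equation}
Where the determinant is nonzero, the resolvent kernel obeys the same bound as $K$, locally uniformly in $w$. For admissible $E$, Cauchy's theorem shows that $\tau[E]$ is unchanged by a small rotation of the rays.

\subsubsection{Solvability}

The jump condition in Problem~\ref{RHP} reads
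\[
\chi_+=\chi_-\Psi_-D^{-1}S_\nu DS_\nu^{-1}\Psi_-^{-1}=\chi_-(\one+\ff\bg).
\]
Since $\det(\one+\ff\bg)=1$, Liouville's theorem shows that a solution has determinant $1$ and is unique.

Suppose that $\tau[E]\ne0$. Let $F=O(\beta)$ be the solution of $F(\la)=\ff(\la)+\int_\Sigma F(\mu)K(\mu,\la)\d\mu$, and put
\begin{equation}\label{chi}
\chi(\la)=\one+\int_\Sigma\frac{F(\mu)\bg(\mu)}{\mu-\la}\frac{\d\mu}{2\pi\ii}.
\end{equation}
Then $\chi_\pm\ff=F$, and so $\chi_+-\chi_-=F\bg=\chi_-\ff\bg$. Outside thin sectors around the rays we have $|\mu-\la|\ge c\max(|\mu|,|\la|)$, whence
\begin{equation}\label{chibound}
|\chi(\la)-\one|\le C\langle\la\rangle^{-1}.
\end{equation}
Here $C$ is locally uniform in $w$.

The integral equation continues $F$ analytically to thin sectors around the rays, with the same bound. By \eqref{adm} we may therefore rotate the rays in \eqref{chi}. It follows that $\chi$ extends analytically across each ray from either side and is bounded. It also has a single expansion $\one+\sum_{j\ge1}\chi_j\la^{-j}$ at infinity, which is uniform in all directions and may be differentiated. So $\chi$ solves the problem.

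If $\tau[E]=0$, the homogeneous equation has a nonzero scalar solution $F_0=O(\beta)$. The Cauchy integral of $F_0\bg$ is a bounded nonzero row $\chi_0$ that has the jump $\one+\ff\bg$ and vanishes at infinity. If $\chi$ existed, Liouville's theorem would give $\chi_0\chi^{-1}=0$, a contradiction.

\subsubsection{The Malgrange differential}

We have $\delta\log\det(1-K)=-\int_\Sigma Q_\mu(\mu)\d\mu$, where $Q_\mu$ solves
\[
Q_\mu(\la)=\delta K(\mu,\la)+\int_\Sigma Q_\mu(\zeta)K(\zeta,\la)\,\d\zeta .
\]
The solution is
\[
Q_\mu(\la)=\frac{\delta\bg(\mu)\,\chi^{-1}(\mu)\,\chi(\la)\,\ff(\la)}{2\pi\ii\,(\mu-\la)} .
\]
To check this, use \eqref{chi} and the identity $\frac1{(\mu-\zeta)(\zeta-\la)}=\frac1{\mu-\la}\big(\frac1{\zeta-\la}-\frac1{\zeta-\mu}\big)$. Hence
\[
\delta\log\tau=\int_\Sigma\delta\bg\,\chi^{-1}(\chi\ff)'\frac{\d\la}{2\pi\ii}.
\]
On $\ell_\nu$ we have $\delta M\,M^{-1}=\sum_bs_{\nu b}\,\delta w_{\nu b}\,\e^{\vt_a-\vt_b}\be_a\be_b^\top$. Thus the last integrand is the one in \eqref{malgrange}.\hfill$\blacksquare$

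\subsection{Proof of Theorem \ref{thm1}, part 2}

We compare the logarithmic derivatives of the two sides. Put $U=\Gamma^{-1}\Gamma'$. Its diagonal entries are
\[
U_{aa}=\phi_a\chi^{-1}\chi'\psi_a+\phi_a\psi_a'-z_a .
\]
By \eqref{formal} and \eqref{rows}, $U_{aa}=O(\la^{-1})$ at infinity, and $U_{00}=-N/\la+O(\la^{-2})$. Since $\det\Gamma$ is locally constant, $\Tr U=0$. Hence
\begin{equation}\label{Uinf}
\sum_{a\ge1}U_{aa}=\frac N\la+O(\la^{-2}).
\end{equation}

\begin{lemma}\label{lemres}
Let $\tau[E]\neq0$. Let $\delta=\partial_{y_j}$ with $y_j^r\notin\Sigma$, or $\delta=\partial_{T_k}$. Put $H=\delta D\,D^{-1}$. Then
\[
\delta\log\tau=\sum_{\text{\rm finite poles}}\res\Tr(UH)\,\d\la\;-\;[\la^{-1}]\Tr(UH),
\]
where $[\la^{-1}]$ denotes the coefficient in the expansion at infinity.
\end{lemma}

\begin{proof}
On $\Sigma$ we have $U_+=M^{-1}U_-M+M^{-1}M'$ and $\delta M\,M^{-1}=MHM^{-1}-H$. The matrix $M^{-1}M'$ has zero diagonal. So the integrand of \eqref{malgrange} is the jump of $\Tr(UH)$, and we apply the residue theorem in each sector.

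The origin does not contribute, because there $U=O(\la^{-1})$ by Cauchy's estimate and $H=O(t)$. At infinity $\Tr(UH)$ has the same expansion in all sectors. This expansion is symmetric in $z_1,\dots,z_r$, so it contains only integer powers of $\la$.
\end{proof}

Define polynomial vectors by $v_0=\be_r$ and $v_{k+1}=Av_k-v_k'$. Then $\phi_av_k=(-\partial_\la)^k(\phi_a\be_r)$ for every $a$.

\begin{lemma}\label{lemspan}
A polynomial vector $v(\la)$ with $\phi_0v=O(|\la^{N-1}|)$ at infinity is a linear combination of the $v_k$.
\end{lemma}

\begin{proof}
Give weight $r$ to $\la$, weight $i$ to $\be_{r-i}$ for $0\le i<r$, and weight $-1$ to $\be_0$. By induction, $v_{rj+i}$ equals $\la^j\be_{r-i}$ plus terms of lower weight. So $v=\sum c_kv_k+p(\la)\be_0$ with $p$ a polynomial. By \eqref{rows}, $\phi_0v_k=O(|\la^{N-1}|)$ and $\phi_0\be_0\sim\la^N$. Hence $p=0$.
\end{proof}

Both $\cZ_n$ and $\tau[E_Y]$ are holomorphic on each component of $(\C\setminus\Pi)^n$. If the $y_j$ are distinct, both tend to $1$ along $sY$ as $s\to+\infty$. For $\cZ_n$ this follows from $\Phi_k\sim z^k$, and for $\tau$ from $\|w\|\to0$. It is therefore enough to prove that their logarithmic derivatives agree on the open set where both are nonzero and the $y_j^r$ are distinct and off $\Sigma$.

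Fix $j$, and write $y=y_j$, $\Lambda=y^r$ and $y=z_a(\Lambda)$. For $\delta=\partial_y$ we have $H_{bb}=z_b/(y(y-z_b))$. Lemma~\ref{lemres} and \eqref{Uinf} give
\begin{equation}\label{dtau}
\partial_y\log\tau[E_Y]=-ry^{r-1}U_{aa}(\Lambda)+\frac Ny .
\end{equation}

To compute the other side, consider
\begin{equation}\label{P}
P=\Psi D\Psi^{-1}\chi^{-1}.
\end{equation}
This matrix has no jumps, is locally bounded and grows polynomially. So it is a polynomial in $\la$. It satisfies $\phi_bP=E_Y(z_b)\,\phi_b\chi^{-1}$ for all $b$.

The vector $\mathbf c=\chi(\Lambda)\psi_a(\Lambda)$ satisfies $P(\Lambda)\mathbf c=E_Y(y)\psi_a(\Lambda)=0$. Hence $v=P\mathbf c/(\la-\Lambda)$ is a polynomial vector. Moreover
\[
\phi_0v=\frac{\phi_0\chi^{-1}\mathbf c}{\la-\Lambda}=O(|\la^{N-1}|).
\]
By Lemma~\ref{lemspan}, the function of $z=z_b(\la)$, $b\ne0$, given by
\[
W(z)=r\,z^{N+\frac{r-1}2}\e^{\vt(z)}\phi_bv=r\,z^{N+\frac{r-1}2}\e^{\vt(z)}E_Y(z)\,\frac{\phi_b\chi^{-1}\mathbf c}{\la-\Lambda}
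\]
is a linear combination of the $\Phi_k$. It is $O(z^{n-1})$ by \eqref{rows}, so only $k\le n-1$ occur. It vanishes at $y_i$ for $i\ne j$, and it does not vanish at $y$.

Since $\cZ_n\ne0$, it follows that $W(z)$ is a nonzero multiple of the determinant in \eqref{Zn} with $y_j$ replaced by $z$. Thus, for $z$ near $y$,
\[
\cZ_n\big|_{y_j=z}=\text{const}\cdot z^{N+\frac{r-1}2}\,\frac{z-y}{z^r-y^r}\,\big(\Gamma^{-1}(z^r)\Gamma(\Lambda)\big)_{aa}.
\]
The logarithmic derivative at $z=y$ is
\[
\frac{N+\frac{r-1}2}{y}-\frac{r-1}{2y}-ry^{r-1}U_{aa}(\Lambda),
\]
which equals \eqref{dtau}.\hfill$\blacksquare$

\section{The limiting isomonodromic system}\label{sec3}

\subsection{The limiting tau function: proof of Proposition \ref{proptau}}

The logarithm of the left side of \eqref{adm} is affine in $\T$. So the admissible set is convex, it contains $0$, and \eqref{adm} holds uniformly on the convex hull of finitely many admissible points. Consequently $w[\e^{-\xi}]$ is a holomorphic $\mathcal W$-valued function in the interior of this set, and so is $\tau$ by \eqref{entire}. The Jimbo--Miwa--Ueno equations are Lemma~\ref{lemres} with $H=-\partial_{T_k}\Theta$.

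Next consider the formal series in $\T$
\[
w_{\nu b}=\exp\Big(\sum_kT_k(z_a^k-z_b^k)\Big)-1 ,
\]
whose coefficients lie in $\mathcal W$. Substituting it in \eqref{entire} gives a formal series $\widehat\tau(\T)$. By dominated convergence, $w[\e^{-\epsilon\xi}]$ and $w[E_{Y/\epsilon}]$ are smooth $\mathcal W$-valued functions of $\epsilon\in[0,1]$. Hence, as $\epsilon\to0^+$,
\[
\tau(\epsilon\T;N)\sim\widehat\tau(\epsilon\T),\qquad \cZ_n(Y/\epsilon;N)\sim\widehat\tau\big((\epsilon^kT_k(Y))_{k\ge1}\big).
\]
The second relation holds for all $n$ and $Y$, and this is the property that defines $\cZ(\T;N)$. So $\widehat\tau=\cZ$.\hfill$\blacksquare$

\begin{remark}\label{remadm}
Let $d>r+1$ be coprime to $r$. For each label, the condition $\Re\big(T_d(z_a^d-z_b^d)\big)<0$ is met after a rotation of its ray by $O(1/d)$. A ray has two labels only if they are $(a,0)$ and $(a,b)$ with $z_b=-z_a$. In that case $d$ is odd and the two conditions coincide. So for large $d$ every $\T$ is admissible for some configuration.
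\end{remark}

\paragraph{A criterion for convergence.}
From now on $\T$ is admissible and $E=\e^{-\xi}$. For each label write $\Re(\vt_b-\vt_a)=\kappa t^{r+1}$ on its ray, where $\kappa>0$. Put
\[
G(t)=\exp\max(0,\kappa t^{r+1}-c_0t).
\]
This function is nondecreasing. By \eqref{adm} we can fix $c_0>0$ so small that, for all labels,
\begin{equation}\label{G}
|E(z_b)|\le CG(t)\,|E(z_a)|,\qquad \frac{E(z_b)}{E(z_a)}=o(G(t))\quad(t\to\infty).
\end{equation}

Let $R\ge1$, and let $p$ be a polynomial such that $|p/E-1|\le\epsilon|z|\le\frac12$ for $|z|\le R$. Then
\begin{equation}\label{criterion}
\|w[p]-w[E]\|\le C\Big(\epsilon+\e^{-c_0R/2}+\sum_{\text{labels}}\int_R^\infty\Big|\frac{p(z_b)}{p(z_a)}\Big|\frac{\e^{-c_0t/2}}{G(t)}\,\d t\Big).
\end{equation}
Indeed, the measure against which $|w_{\nu b}|$ is integrated in \eqref{norm} is at most $CG^{-1}\e^{-c_0t/2}\d t/t$. For $t\le R$ the two weights differ by at most $C\epsilon tG$. For $t\ge R$ we bound the two ratios separately. The estimate also holds label by label.

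By Theorem~\ref{thm1} and \eqref{entire}, convergence of the partition functions follows once the right side of \eqref{criterion} tends to zero.

\subsection{The canonical fields: proof of Theorem \ref{thm2}}

The difficulty lies in the region $t\gtrsim n^{1/d}$. There $E_n$ has its zeros and no longer approximates $E$. A loss of a factor $\e^{Cn}$ in this region would exceed the available decay $\e^{-\kappa t^{r+1}}$ when $d>r+1$. The next lemma shows that the \emph{ratios} in the jumps lose much less. It is proved in Appendix~\ref{appA}.

\begin{lemma}\label{lemtaylor}
Let $\epsilon_n=\exp(-n^{1/(2d)})$. There is a set $\mathcal E$ of directions, of Hausdorff dimension zero, with the following property. Suppose that the ray of a label $(a,b)$ with $a\ne0$ has its direction outside $\mathcal E$. Then, for large $n$, the polynomial $E_n$ has no zero above this ray, and
\[
\Big|\frac{E_n(z_b)}{E_n(z_a)}\Big|\le Cn\,\epsilon_n^{-d-1}\,t^d\,G(t)\qquad(t\ge1).
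\]
\end{lemma}

On the disc $|z|\le n^{1/d}$ we have $|E|^{\pm1}\le\e^{Cn}$. For $0<\alpha\le\frac12$ and $|z|\le R=\alpha n^{1/d}$, Cauchy's estimates give
\[
|E_n/E-1|\le2\e^{2Cn}\alpha^n|z| .
\]
Fix $\alpha$ so small that this is at most $\e^{-n}|z|$.

By Lemma~\ref{lemzero} we may discard the labels with $a=0$. For the others we combine \eqref{criterion} with Lemma~\ref{lemtaylor}. Since $n\epsilon_n^{-d-1}=\e^{o(n^{1/d})}$, we obtain
\[
\|w[E_n]-w[E]\|\le C\Big(\e^{-n}+\e^{-c_0R/2}+n\epsilon_n^{-d-1}\int_R^\infty t^d\e^{-c_0t/2}\d t\Big)=O\big(\e^{-cn^{1/d}}\big).
\]
The theorem follows from Theorem~\ref{thm1} and \eqref{entire}.\hfill$\blacksquare$

\subsection{Divergence for $N=-1$: proof of Proposition \ref{propdiv}}

On the singular directions the nonzero $z_b^9$ are positive and the nonzero $z_a^9$ are negative. So $\T$ is admissible.

In this proof $\Phi_k$, $\phi_a$, $\chi$ and $P$ refer to $N=0$, and $\omega=\e^{2\pi\ii/3}$. On the three rays $z=\omega^jt$, the rows are recessive and hence determined by their expansions. Thus
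\[
\Phi_k(\omega^jt)=\omega^{jk}\,2\sqrt\pi\,t^{1/2}\e^{\frac23t^3}(-1)^k\Ai^{(k)}(t^2).
\]
For the same reason, the functions \eqref{Phi} for $N=-1$ are $z^{-1}\Phi_{k+1}$. This holds first on these three rays, and then on $\C\setminus\Pi$ by analytic continuation. Define
\[
\mathcal L(\Phi)=\sum_{j=0}^2\int_0^\infty\Phi(\omega^jt)\,t^{1/2}\e^{-\frac23t^3}\d t .
\]
We have $\int_0^\infty\Ai=\frac13$ and $\Ai^{(3l-1)}(0)=0$ for $l\ge1$. Therefore $\mathcal L(\Phi_k)=\sqrt\pi\,\delta_{k0}$.

Take $T$ so small that $\tau(\T;0)\ne0$. By Theorem~\ref{thm2}, for large $n$ Problem~\ref{RHP} has a solution $\chi$ for $E_n$. Put
\[
\Omega_n(z)=2z^{1/2}\e^{\vt(z)}\phi_a\chi^{-1}\be_2,\qquad z=z_a(\la).
\]
With $P$ as in \eqref{P}, the vector $v=P\be_2$ satisfies $\phi_0v=\phi_0\chi^{-1}\be_2=O(\la^{-1})$. So Lemma~\ref{lemspan} applies. Since $\Omega_n\to1$ at infinity, we get
\[
E_n\Omega_n=\sum_{k=0}^{9J}c_k\Phi_k,\qquad J=\lfloor n/9\rfloor,\qquad c_{9J}=\prod_j(-1/y_j).
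\]
This combination vanishes at the zeros $y_j$ of $E_n$, which are simple. Cramer's rule then gives
\[
c_0=\cZ(Y_n;-1)/\cZ(Y_n;0).
\]

We now bound $\Omega_n$ uniformly in $n$. By the proof of Lemma~\ref{lemzero}, $\chi\be_0=\be_0$ and $\phi_a\be_0=0$. Hence $\Omega_n$ involves only the lower $2\times2$ block of $\chi$. The rays with $a_\nu=0$ do not contribute to this block, because $F=\be_0$ on them. On the other rays the weights converge in norm, and the limiting determinant is nonzero. So \eqref{chibound} holds for this block uniformly in $n$. It follows that $\Omega_n(\omega^jt)=1+O((1+t)^{-1})$ uniformly in $n$.

Applying $\mathcal L$, we find
\[
\sqrt\pi\,c_0=\int_0^\infty\sum_{l=0}^J\frac{(-T)^lt^{9l}}{l!}\Big(3+O\big((1+t)^{-1}\big)\Big)t^{1/2}\e^{-\frac23t^3}\d t .
\]
Let
\[
I_l=\frac{T^l}{l!}\int_0^\infty t^{9l+1/2}\e^{-\frac23t^3}\d t=\frac{T^l}{3\,l!}\Big(\frac32\Big)^{3l+\frac12}\Gamma\Big(3l+\frac12\Big).
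\]
Then $I_{l+1}/I_l\to\infty$, so the terms with $l<J$ contribute $o(I_J)$. The error term for $l=J$ is also $o(I_J)$. Hence $\sqrt\pi\,|c_0|\sim3I_J\to\infty$. Since $\cZ(Y_n;0)\to\tau(\T;0)\neq0$, the proposition follows.\hfill$\blacksquare$

\subsection{Arbitrary complex $N$: proof of Theorem \ref{thm3}}

For general $N$ the labels $(0,b)$ contribute, and on their rays the polynomial itself has to be small. Let $\mathcal R$ be the union of the $r+1$ rays $z_b(\ell_\nu)$ in Lemma~\ref{lemzero}. On each of them, $G$ denotes the function attached to its label. The following lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{lemdense}
For all $L\geq1$ and $\epsilon>0$ there is a polynomial $p_0$ such that
\[
p_0(0)=1,\qquad |p_0/E-1|\le\epsilon\ \text{ for }|z|\le L,\qquad |p_0|\le CG\ \text{ on }\mathcal R .
\]
The constant $C$ does not depend on $L$ or $\epsilon$.
\end{lemma}

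We shall add to $p_0$ a polynomial that restores the bounds for the other labels. For $\frac12<\rho<1$ let
\[
g(u)=\prod_{k\ge1}\big(1-u\,k^{-1/\rho}\big),
\]
and let $g_J$ be the product of the first $J\ge1$ factors. The following properties are clear from the product.
\begin{enumerate}
\item[(i)] $|g_J(u)|\le\e^{C|u|^\rho}$, uniformly in $J$.
\item[(ii)] On each circle $|u|=\text{const}$, the modulus $|g_J(u)|$ is a decreasing function of $\Re u$.
\item[(iii)] $|g_J(u)|\ge|u|$ when $\Re u\le0$.
\end{enumerate}
We also use the classical formula \cite[Lecture 12]{Le}
\[
\log|g(s\e^{\ii\varphi})|=\frac{\pi\cos\rho(\pi-\varphi)}{\sin\pi\rho}\,s^\rho+o(s^\rho),\qquad 0<\varphi<2\pi .
\]
On $\mathcal R$ we have $|\arg z^{r+1}|\le\varphi_0$ for some $\varphi_0\in(0,\frac\pi2)$. Fix $\rho$ with $\rho(\pi-\varphi_0)>\frac\pi2$. By the formula and (ii), $g(z^{r+1})$ is bounded on $\mathcal R$.

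\paragraph{The construction.}
Given $R\ge4$, we make the following choices in order. Below, $C$ does not depend on $R$.
\begin{enumerate}
\item Choose $\eta>0$ with $\eta|g(z^{r+1})|\le\frac13$ on $\{|z|\le R\}\cup\mathcal R$. Choose $L\ge R$ with $\eta L^r\ge1$.
\item Take $p_0$ from Lemma~\ref{lemdense} with this $L$ and with $\epsilon=1/R$.
\item Choose an integer $m\ge1$ such that $2^{-m}R^2\le\min_{|z|\le R}|E|$, and such that $t^{m+1}\ge1+\max_{|z|=t}|p_0|$ for all $t\ge L$.
\item Put $h(z)=z\,\big(\eta\,g_J(z^{r+1})\big)^m$. Take $J$ so large that $|h|\le2^{-m}R$ for $|z|\le R$, and $|h|\le CG$ on $\mathcal R$.
\end{enumerate}
The last choice is possible. By (i) and $\rho<1$, the quotient $h/G$ converges uniformly on $\mathcal R$ as $J\to\infty$, and its limit is at most $t/G$ in modulus.

Consider $p=p_0+\sigma h$ with $\sigma\in\C$, $|\sigma|\le1$. We have $p(0)=1$ and $|p/E-1|\le2/R$ for $|z|\le R$. By Schwarz's lemma, $|p/E-1|\le2|z|/R^2$ there. For the labels $(0,b)$ we have $|p(z_b)|\le CG$.

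Now take a label $(a,b)$ with $a\ne0$. We claim that on its ray
\begin{equation}\label{dominate}
|p_0(z_b)|+|h(z_b)|\le CG(t)\max\big(|p_0(z_a)|,|h(z_a)|\big).
\end{equation}
First, $|h(z_b)|\le|h(z_a)|$. For $b\neq0$ this follows from (ii) and \eqref{config}, and for $b=0$ from $h(0)=0$. For $t\le L$ we have $|p_0(z_b)|\le CG|p_0(z_a)|$, by \eqref{G} and choice 2. For $t\ge L$, property (iii) and \eqref{config} give
\[
|h(z_a)|\ge t(\eta t^{r+1})^m\ge t^{m+1}\ge|p_0(z_b)| .
\]
This proves \eqref{dominate}.

\paragraph{Averaging over $\sigma$.}
For complex numbers $x,x'$, not both zero,
\[
\frac1\pi\int_{|\sigma|\le1}\frac{\d^2\sigma}{|x+\sigma x'|}\le\frac4{\max(|x|,|x'|)} .
\]
Indeed, the left side is always at most $2/|x'|$, and it is at most $2/|x|$ if $|x|\ge2|x'|$.

By \eqref{dominate}, the mean of $|p(z_b)/p(z_a)|$ over $\sigma$ is therefore at most $CG(t)$. Hence the mean of the sum in \eqref{criterion} is at most $C\e^{-c_0R/2}$. The values of $\sigma$ for which $p$ has a zero on $\Pi$ lie on the curves $-p_0/h$, which have area zero. So we can choose $\sigma$ such that $p$ has no zero on $\Pi$ and the sum is at most $C\e^{-c_0R/2}$.

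Nothing in this construction depends on $N$. As $R\to\infty$ through the integers, $p\to E$ locally uniformly. So the Miwa variables of the zeros of $p$ converge to $\T$. For every $N$, \eqref{criterion} gives $\|w[p]-w[E]\|\to0$. Theorem~\ref{thm1} and \eqref{entire} complete the proof.\hfill$\blacksquare$

\appendix

\section{Taylor polynomials: proof of Lemma \ref{lemtaylor}}\label{appA}

We have $E'+\xi'E=0$ and $E_n=E+O(z^{n+1})$. Therefore
\begin{equation}\label{ode}
E_n'+\xi'E_n=z^nq_n(z),
\end{equation}
where $q_n$ is a nonzero polynomial of degree less than $d$. For $d=1$ this is the identity behind Szeg\H o's study of the sections of $\e^z$ \cite{Sz}. Write $q_n=k_n\prod_i(z-\zeta_i)$, and put
\[
Q_n(t)=|k_n|\prod_i(t+|\zeta_i|),\qquad \rho_n(t)=t^{n+1}Q_n(t).
\]
Then $Q_n$ is nondecreasing and $|q_n(z)|\le Q_n(|z|)$. Also $Q_n(s)\le(s/t)^dQ_n(t)$ for $s\ge t$.

Let $\mathcal E_0$ consist of the following angles $\theta$:
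\begin{itemize}
\item those with $\Re(T_d\e^{\ii d\theta})=0$;
\item those which, for infinitely many $n$, lie within $\epsilon_n$ of the argument of a nonzero root of $E_nq_n$.
\end{itemize}
Since $\sum_n(n+d)\epsilon_n^s<\infty$ for all $s>0$, this set has Hausdorff dimension zero. We take $\mathcal E=r\mathcal E_0$. Fix $\theta\notin\mathcal E_0$, write $z=t\e^{\ii\theta}$, and let $n$ be large.

\paragraph{Upper bound.}
Put $x(t)=\Re\xi(z)$, a real polynomial of degree $d$, and $\varphi(t)=x(t)+n\log t$. Then $t\varphi'=n+tx'$. If $x\to+\infty$, then $\varphi$ is increasing, and we set $t_*=\infty$. Otherwise $\varphi$ increases up to a point $t_*$ and then decreases. In this case $t_*\to\infty$ as $n\to\infty$, and $t_*x'(t_*)=-n$. So for $s\ge2t_*$,
\[
s\varphi'(s)\le-n/2\le-d-2 .
\]

By \eqref{ode}, $(E_n\e^{\xi})'=\e^{\xi}z^nq_n$. For $t\le t_*$ we integrate from $0$:
\[
|E_n(z)-E(z)|\le\e^{-x(t)}\int_0^t\e^{\varphi(s)}Q_n(s)\,\d s\le\rho_n(t).
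\]
For $t\ge t_*$ we integrate from infinity, where $E_n\e^\xi$ vanishes, and split the integral at $2t$:
\[
|E_n(z)|\le t^nQ_n(t)\int_t^\infty\e^{\varphi(s)-\varphi(t)}(s/t)^d\,\d s\le C\rho_n(t).
\]
Together these give
\begin{equation}\label{upper}
\big|E_n(z)-\one_{t\le t_*}E(z)\big|\le C\rho_n(t)\ \text{ for all }t,\qquad |E(z)|\le C\rho_n(t)\ \text{ at }t=t_* .
\end{equation}

\paragraph{Lower bound.}
Every root $\zeta$ of $E_nq_n$ satisfies $|z-\zeta|\ge\epsilon_n(t+|\zeta|)/\pi$. Hence, for $t\ge1$,
\[
|q_n(z)|\ge(\epsilon_n/\pi)^dQ_n(t),\qquad |E_n'/E_n+\xi'|\le Cn\epsilon_n^{-1}t^{d-1}.
\]
By \eqref{ode}, $|E_n|=t^n|q_n|/|E_n'/E_n+\xi'|$. So $\rho_n(t)\le Cn\epsilon_n^{-d-1}t^d|E_n(z)|$.

Put $\mathcal B(z)=\one_{t\le t_*}|E(z)|+\rho_n(t)$. Combining the last inequality with \eqref{upper}, we get
\begin{equation}\label{twosided}
|E_n(z)|\le C\mathcal B(z),\qquad \mathcal B(z)\le Cn\epsilon_n^{-d-1}t^d\,|E_n(z)|\qquad(t\ge1).
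\end{equation}

\paragraph{Comparison of the two rays.}
Let $\varphi_a,t_a$ and $\varphi_b,t_b$ be the quantities $\varphi,t_*$ for the rays traced by $z_a$ and $z_b$. If $b=0$, take $\varphi_b=n\log t$, $t_b=\infty$ and $\mathcal B(z_b)=1$. By \eqref{twosided} it suffices to prove
\[
\one_{t\le t_b}|E(z_b)|\le CG(t)\,\mathcal B(z_a),
\]
because the term $\rho_n(t)$ is the same on both rays.

For $t\le t_a$ this is \eqref{G}, and for $t>t_b$ there is nothing to prove. Let $t_a<t\le t_b$. We use, in turn, the monotonicity of $\varphi_b$, then \eqref{G} at $t_a$, then \eqref{upper} at $t_a$:
\[
t^{-n}|E(z_b)|=\e^{-\varphi_b(t)}\le\e^{-\varphi_b(t_a)}\le CG(t_a)\,\e^{-\varphi_a(t_a)}\le CG(t_a)\,t_aQ_n(t_a).
\]
Since $G$ and $Q_n$ are nondecreasing, this gives $|E(z_b)|\le CG(t)\rho_n(t)$.\hfill$\blacksquare$

\section{Weighted approximation: proof of Lemma \ref{lemdense}}\label{appB}

We use the duality argument that is standard in Bernstein's approximation problem \cite[Ch.~VI]{Koo}. Let $X=\{|z|\le L\}\cup\mathcal R$. Let $\widetilde G$ be a positive continuous function on $X$ that equals $G$ on $\mathcal R$. By \eqref{G}, $E/\widetilde G$ vanishes at infinity. It suffices to approximate $E$ by polynomials in the norm $\sup_X|\cdot|/\widetilde G$, and then to correct the constant term.

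By the Hahn--Banach theorem, we must prove the following. If a complex measure $\mu$ on $X$ has $\int\widetilde G\,\d|\mu|<\infty$ and annihilates the polynomials, then $\int E\,\d\mu=0$.

For $x\notin X$ and every $k\ge0$,
\[
\widehat\mu(x):=\int\frac{\d\mu(z)}{x-z}=x^{-k}\int\frac{z^k\,\d\mu(z)}{x-z}.
\]
For some $\epsilon>0$ we have $\widetilde G\ge c\,\e^{\epsilon|z|^{r+1}}$. Take $k=\lfloor\epsilon(r+1)|x|^{r+1}\rfloor$. Then, at distance at least $1$ from $X$,
\[
|\widehat\mu(x)|\le C|x|^{-k}\sup_{t>0}t^k\e^{-\epsilon t^{r+1}}\le C\e^{-\epsilon|x|^{r+1}} .
\]
By Lemma~\ref{lemzero}, consecutive rays of $\mathcal R$ form angles larger than $\pi/(r+1)$. In a sector of such an opening, a holomorphic function with this decay vanishes identically, by the Phragm\'en--Lindel\"of principle. Hence $\widehat\mu=0$ on $\C\setminus X$.

By Dirichlet's simultaneous approximation theorem there is an integer $l>d$ such that $\Re z^l>0$ on $\mathcal R\setminus\{0\}$. For $s>0$, the function $E\e^{-sz^l}$ decays exponentially in thin sectors around $\mathcal R$. So on $X$ it equals its Cauchy integral over the boundary of the union of these sectors with the disc $|z|\le L+1$. This boundary is at positive distance from $X$. Fubini's theorem and $\widehat\mu=0$ give $\int E\e^{-sz^l}\d\mu=0$. Letting $s\to0$, dominated convergence gives $\int E\,\d\mu=0$.\hfill$\blacksquare$

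\end{document}
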